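\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[text={150mm,235mm},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tX}{\widetilde X}
\newcommand{\te}{\tilde e}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
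\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\begin{document}

\title{A Filtered Ends Theorem for Smooth Quasi-Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the filtered ends theorem of Napier and Ramachandran for all smooth complex quasi-projective varieties. If a subgroup $H$ of the fundamental group has at least three filtered ends, then a finite \'etale cover fibers over a hyperbolic orbicurve, and $H$ virtually contains the kernel of the fibration. No condition is placed on $H$ or on the loops at infinity. The proof combines pluriharmonic functions of finite flux with a description of the ways in which the boundary divisor can cross a cut. As applications, in the absence of a virtual fibration every subgroup with a multi-ended Schreier graph is finitely generated, the number of filtered ends is always $0$, $1$, $2$ or $\infty$, and Thompson's groups $T$ and $V$ are not quasi-projective.
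\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper describes the subgroups that separate a quasi-projective group into three or more parts. A \emph{quasi-projective group} is the fundamental group of a smooth connected complex quasi-projective variety. Let $H$ be a subgroup of a finitely generated group $G$. Delete a bounded neighborhood of $H$ from a Cayley graph of $G$, and count the components of the rest that leave every bounded neighborhood of $H$. The supremum of these counts is the number $\te(G,H)$ of \emph{filtered ends} of the pair \cite{KR89}, \cite[\S14.5]{Geo08}. It is at least the number of ends of the Schreier graph $H\backslash G$.

In the compact case, such subgroups are explained by the following theorem.

\begin{theorem}[Napier--Ramachandran, {\cite[Theorems 0.1 and 4.1]{NR08}}]\label{thm:NR}
Let $X$ be a connected compact K\"ahler manifold and let $H\subset\pi_1(X)$ have at least three filtered ends. Then the covering associated with $H$ maps properly and holomorphically onto a Riemann surface, and a finite cover of $X$ maps holomorphically onto a curve of genus at least two.
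\end{theorem}

It extends work of Gromov \cite{Gro89}, Li \cite{Li90}, Arapura--Bressler--Ramachandran \cite{ABR92} and Napier--Ramachandran \cite{NR95} on ordinary ends. It also extends the cut theorem of Delzant--Gromov \cite{DG05}, which needs a hypothesis on the Green's function. Among its consequences are the theorem of Gromov--Schoen on amalgamated products \cite{GS92} and the fact that Thompson's groups are not K\"ahler.

For quasi-projective varieties, the case of the kernel of an integral character was treated recently. The compact version of this case is due to Napier--Ramachandran \cite{NR01}.

\begin{theorem}[Liu, {\cite[Theorem B]{Liu26}}; see also Rogov, {\cite[Theorem A]{Rog24}}]\label{thm:Liu}
Let $X$ be a smooth connected quasi-projective variety. An epimorphism $\pi_1(X)\to\Z$ whose kernel is not finitely generated factors through the orbifold fundamental group of a hyperbolic orbicurve $C$, by way of a surjective morphism $X\to C$ with connected general fiber.
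\end{theorem}

Such a kernel has infinitely many filtered ends. Theorem~\ref{thm:Liu} comes from a version of Simpson's Lefschetz theorem \cite{Sim93} for a logarithmic $1$-form on $X$, and a general subgroup provides no such form. The potential theory of \cite{NR08} does not apply either, since the coverings of $X$ need not have bounded geometry. One is left with the following

\smallskip\noindent\textit{Question:} Does Theorem~\ref{thm:NR} have an analogue for every subgroup of every quasi-projective group?

\smallskip\noindent The answer is yes.

\begin{mainthm}[Filtered ends theorem, see \S\ref{subsec:proof}]\label{thm:A}
Let $X$ be a smooth connected complex quasi-projective variety, let $G=\pi_1(X)$, and let $H\subset G$ be a subgroup with $\te(G,H)\ge3$. Then there are a finite \'etale cover $X_1\to X$ and a surjective algebraic morphism $f\colon X_1\to C$ with connected general fiber onto a hyperbolic orbicurve, such that $H$ contains a subgroup of finite index of
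\[
\ker\bigl(f_*\colon\pi_1(X_1)\to\pi_1^{\orb}(C)\bigr).
\]
\end{mainthm}

The subgroup $H$ need not be normal or finitely generated, and its Schreier graph may be amenable. In particular, Theorem~\ref{thm:Liu} extends from infinite cyclic coverings to all coverings with more than one end.

\begin{mainthm}[see \S\ref{subsec:two}]\label{thm:B}
Let $X$ and $G$ be as above. If the Schreier graph of $H\subset G$ has more than one end and $H$ is not finitely generated, then the conclusion of Theorem~\ref{thm:A} holds.
\end{mainthm}

We also obtain new restrictions on quasi-projective groups.

\begin{mainthm}[see \S\ref{subsec:two} and \S\ref{subsec:Thompson}]\label{thm:C}
Let $G$ be a quasi-projective group.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every subgroup $H$, the number $\te(G,H)$ is $0$, $1$, $2$ or $\infty$.
\item Every epimorphism from $G$ onto one of Thompson's groups $T$ and $V$ factors, on a subgroup of finite index, through a fibration over a hyperbolic orbicurve. Its kernel is not finitely generated. In particular, $T$ and $V$ are not quasi-projective.
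\end{enumerate}
\end{mainthm}

The main new difficulty is that the powers of a loop around the boundary divisor may run from one filtered end to another. We then say that the boundary \emph{crosses} the cut. Functions that separate these two ends have infinite energy, and there may be no nonconstant harmonic function of finite flux. This already happens for the twice punctured plane. We show that the crossing part of the boundary falls into pieces of two kinds. A \emph{flat} piece produces a compact curve of self-intersection zero in a different covering, which serves as the pole of a pluriharmonic function. A \emph{spiral} piece satisfies a spectral gap inequality, which makes it possible to work with infinite energy.

\begin{remark}
Several ideas are taken from earlier work. The passage from harmonic to pluriharmonic functions on a complete manifold and the cup product argument go back to \cite{Gro89,Li90,NR95}. The potentials of \S\ref{subsec:potentials} are in the spirit of the Evans--Selberg potentials used in \cite{NR95}, although we build them differently in order to avoid bounded geometry. The end of the proof of Lemma~\ref{lem:leaves} is the argument behind the Shafarevich map of Campana and Koll\'ar \cite{Cam94,Kol95}. The distinction between flat and spiral pieces is the spirality invariant of surfaces in graph manifolds, due to Rubinstein--Wang \cite{RW98} and Yi Liu \cite{Liu17}.

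Theorem~\ref{thm:Liu} is used in the proof of Theorem~\ref{thm:A} and is not reproved. The number three cannot be lowered to two, as a character of a simple abelian surface shows. We do not classify the finitely generated subgroups with exactly two filtered ends.
\end{remark}

Section~\ref{sec:prelim} fixes the language of filtered ends and reduces Theorem~\ref{thm:A} to a group-theoretic statement. Section~\ref{sec:flux} proves a fibration criterion for functions of finite flux, which suffices when the boundary does not cross the cut. Section~\ref{sec:general} treats the crossings and completes the proof. Section~\ref{sec:apps} contains the applications.

\section{Preliminaries on filtered ends and fibrations}\label{sec:prelim}

\subsection{Filtered ends and labellings}
Let $G$ be finitely generated and let $H\subset G$. A subset of $G$ is \emph{$H$-finite} if it lies in finitely many cosets $Hg$, and \emph{$H$-infinite} otherwise.

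\begin{definition}
A \emph{labelling} of $(G,H)$ consists of an $H$-set $\cL$ and an $H$-equivariant map $\lambda\colon G\to\cL\sqcup\{\varnothing\}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The set $\lambda^{-1}(\varnothing)$ is $H$-finite, and so is $\{g:\lambda(gc)\ne\lambda(g)\}$ for each $c\in G$.
\item The set $\lambda^{-1}(a)$ is $H$-infinite for each \emph{label} $a\in\cL$.
\end{enumerate}
We write $H_a$ for the stabilizer of $a$.
\end{definition}

If an $H$-invariant $H$-finite set is removed from a Cayley graph, the $H$-infinite components of the rest are the labels of a labelling. Every labelling is refined by one of this kind. Hence $\te(G,H)$ is the supremum of $|\cL|$ over all labellings.

We use the following facts; see \cite[Lemma 2.4]{KR89}. The number $\te(G,H)$ is zero exactly when $H$ has finite index. It does not change when $H$ is replaced by a commensurable subgroup, or $G$ by a subgroup of finite index containing $H$. The number $\te(G,1)$ is the number of ends of $G$. Finally, if $N\subset H$ is normal in $G$, then
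\begin{equation}\label{eq:quot}
\te(G,H)\ge\te(G/N,H/N),\quad\text{with equality if $N$ is finitely generated.}
\end{equation}
Indeed, labellings pull back from $G/N$. If $N$ is finitely generated, its cosets are connected under right multiplication by its generators. A labelling of $G$ is then constant on the cosets of $N$ outside an $H$-finite set, and it descends.

\subsection{Fibered subgroups}
An \emph{orbicurve} is a smooth connected quasi-projective curve with finitely many points of finite multiplicity. It is \emph{hyperbolic} if its orbifold Euler characteristic is negative. Otherwise its orbifold fundamental group is virtually abelian. Let $f\colon X\to C$ be a surjective morphism with connected general fiber $F$. We give each point of $C$ the gcd of the multiplicities of its fiber. Then there is an exact sequence
\begin{equation}\label{eq:exact}
\pi_1(F)\to\pi_1(X)\to\pi_1^{\orb}(C)\to1,
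\end{equation}
so that $\ker f_*$ is finitely generated. The converse is the main theorem of \cite{CE25}, which extends earlier work of Catanese.

\begin{theorem}[Cogolludo-Agust\'in--Elduque]\label{thm:CE}
Let $X$ be smooth, connected and quasi-projective. Every epimorphism with finitely generated kernel from $\pi_1(X)$ onto the group of a hyperbolic orbicurve is induced, up to an isomorphism of the target, by a surjective morphism onto a curve with connected general fiber.
\end{theorem}

\begin{definition}
A subgroup $K\subset G$ is \emph{fibered} if there are a subgroup $G_1\subset G$ of finite index and a finitely generated normal subgroup $N\subset G_1$ such that $G_1/N$ is an infinite orbicurve group and $N\cap K$ has finite index in $N$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $G=\pi_1(X)$ and $H$ be as in Theorem~\ref{thm:A}. Let $K\subset G$ have a normal subgroup $K_0\subset H$ with $K/K_0$ trivial or infinite cyclic. If $K$ is fibered or has finite index in $G$, then the conclusion of Theorem~\ref{thm:A} holds.
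\end{lemma}

\begin{proof}
Suppose first that $H$ itself is fibered, with data $(G_1,N)$. If $G_1/N$ were virtually abelian, then \eqref{eq:quot} would give $\te(G,H)\le2$. So the orbicurve is hyperbolic, and Theorem~\ref{thm:CE} applies.

Suppose next that $H$ is commensurable with the kernel of an epimorphism onto $\Z$ from a subgroup of finite index. By \eqref{eq:quot} this kernel is not finitely generated, so $H$ is fibered by Theorem~\ref{thm:Liu}. This covers the case where $K$ has finite index: since $H$ has infinite index, $K/K_0\cong\Z$ and $H\cap K=K_0$.

Finally let $K$ be fibered, with data $(G_1,N)$, and suppose that $N\cap H$ has infinite index in $N$. Choose a characteristic subgroup $N'\subset N$ of finite index contained in $K$. Then $N_0=N'\cap H$ equals $N'\cap K_0$, and $N'/N_0\cong\Z$. Put $H_1=H\cap G_1$.

We claim that $N'H_1$ has finite index in $G_1$. Restrict to $G_1$ a labelling with at least three labels. Let $F$ be the $H_1$-finite set of elements whose label is $\varnothing$ or changes under right multiplication by a generator of $N'$. If the index were infinite, some coset $N'g$ would miss $F$, and so would have a constant label $a$. Every coset of $N'$ is $H$-infinite and is a right translate of $N'g$. It therefore has label $a$ outside an $H$-finite set. It follows that the cosets missing $F$ have constant label $a$, and that $H_1$ fixes $a$. The remaining cosets form finitely many $H_1$-orbits. Thus $a$ is the only label, a contradiction.

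The group $H_1$ normalizes $N_0$, and a subgroup $H_2\supset N_0$ of index at most two in $H_1$ centralizes $N'/N_0$. Then $N'H_2/N_0\cong\Z\times H_2/N_0$. So $H_2$ is the kernel of an epimorphism $N'H_2\to\Z$, and we are in the previous case.
\end{proof}

\section{The fibration criterion in the case of finite flux}\label{sec:flux}

The proof of Theorem~\ref{thm:A} has four steps. The first two are carried out in this section.
\begin{enumerate}[label=(\arabic*)]
\item We reduce to a surface with a complete metric of finite volume. A subgroup is fibered as soon as its covering carries enough complex curves of finite area (\S\ref{subsec:metric}, \S\ref{subsec:leaves}).
\item A cut that the boundary does not cross, or a boundary curve of self-intersection zero, is called a \emph{pole}. We attach a pluriharmonic function to each pole by spreading sources and sinks over large volumes. Three disjoint poles force a fibration (\S\ref{subsec:potentials}, \S\ref{subsec:three}).
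\item We describe the crossings. Flat pieces give poles, and spiral pieces satisfy a spectral gap inequality (\S\ref{subsec:model}, \S\ref{subsec:pieces}).
\item If all pieces are spiral, we use a bounded pluriharmonic map of infinite energy. If some piece is flat, we use three translates of it, after enlarging $H$ if necessary (\S\ref{subsec:bounded}, \S\ref{subsec:proof}).
\end{enumerate}

\subsection{Reduction to surfaces and the Poincar\'e metric}\label{subsec:metric}
The hypothesis of Lemma~\ref{lem:reduction} concerns only groups. By the Lefschetz hyperplane theorem \cite{HL85}, or by taking a product with a projective space, we may assume that $X$ is a surface. Write $X=\bar X\setminus D$, where $\bar X$ is smooth and projective and $D=\bigcup D_i$ has simple normal crossings. Let $s_i$ be a section defining $D_i$, with a Hermitian norm $|s_i|<1$.

A \emph{polydisc} will be a coordinate polydisc $U\subset\bar X$ of radius at most $1/2$, whose coordinates extend past its closure, with $D\cap U=\{z_1\cdots z_r=0\}$ and $0\le r\le2$. We give $X$ a Poincar\'e metric
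\[
\omega=\omega_0-\sum_i dd^c\log(-\log|s_i|^2),
\]
where $\omega_0$ is a sufficiently large K\"ahler form on $\bar X$. It is complete, has finite volume, and dominates a multiple of $\omega_0$. On $U\cap X$ it is comparable with the product of $r$ hyperbolic cusps and $2-r$ discs. Smooth forms on $\bar X$ are bounded for $\omega$, and $\omega-\omega_0$ has a bounded primitive.

Let $\tX$ be the universal cover, let $K\subset G$, and put $M=\tX/K$. A \emph{sheet} over $U$ is a component of the preimage of $U\cap X$, in $\tX$ or in $M$. It is \emph{finite} if its image in $M$ is a finite covering of $U\cap X$. A subset of $M$ is \emph{bounded} if it is covered by finitely many sets, each being the part of a finite sheet that lies over a compact subset of its polydisc. Bounded sets have finite volume.

We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the $L^2$ norm and product on $M$, and we put $\Delta=d^*d$. Let $\cD$ be the space of $v\in W^{1,2}_{\rm loc}(M)$ with $dv\in L^2$. We often use Gaffney's theorem \cite{Gaf54}: $\int_Md\beta=0$ if $\beta$ and $d\beta$ are integrable. With $d^c=i(\bar\partial-\partial)$ one has
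\begin{equation}\label{eq:pointwise}
(dd^cv)^2=\bigl(|\Delta v|^2-|dd^cv|^2\bigr)\vol.
\end{equation}
Integration by parts against a compactly supported function $\rho^2$ gives
\begin{equation}\label{eq:Bochner}
\|\rho\,dd^cv\|^2=\|\rho\,\Delta v\|^2+2\int_M\rho\,d\rho\wedge d^cv\wedge dd^cv .
\end{equation}
Thus $\|dd^cv\|=\|\Delta v\|$ for $v\in\cD$ with $\Delta v\in L^2$.

In the coordinate $(2\pi i)^{-1}\log z=x+iy$, a cusp has the metric $(dx^2+dy^2)/y^2$. Hardy's inequality says that $\int f^2y^{-2}dy\le4\int f_y^2\,dy$ when $f$ vanishes at the initial height. Apply it in one variable at a time. On any sheet $S\subset M$, finite or not, we get
\begin{equation}\label{eq:Hardy}
\|v\|_{L^2(S)}\lesssim\|dv\|_{L^2(S)}+\|v\|_{L^2(S')},
\end{equation}
where $S'\subset S$ lies over a fixed compact subset of $X$.

\begin{lemma}\label{lem:local}
For every bounded set $B\subset M$ there is a compact set $Y\subset M$ such that, for all $v\in\cD$,
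\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|v\|_{L^2(B)}\lesssim\|dv\|+\|v\|_{L^2(Y)}$;
\item $\|v\|_{L^2(B)}+\|dv\|_{L^2(B)}\lesssim\|dd^cv\|+\|v\|_{L^2(Y)}$.
\end{enumerate}
Moreover, a pluriharmonic function of finite energy on a finite sheet extends pluriharmonically across $D$ after a substitution $z_i=\zeta_i^k$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:Hardy}. For the rest, pull a finite sheet back to a product of discs and punctured discs by $z_i=\zeta_i^k$.

Let $f$ have finite energy on a punctured disc, and let $\theta$ be a cutoff function equal to $1$ near the puncture. Then
\[
\|\theta f\|^2\le4\|d(\theta f)\|^2=4\int\theta^2f\,\Delta f+4\int|d\theta|^2f^2 .
\]
So $\|\theta f\|$ is controlled by $\|\Delta f\|$ and by the norm of $f$ on an annulus. The Laplacian of $v$ along a coordinate slice is a component of $dd^cv$. Applying the estimate in each variable in turn bounds $\|v\|_{L^2(B)}$ as in (b). The bound for $dv$ follows from Caccioppoli's inequality on a slightly larger bounded set.

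If $v$ is pluriharmonic of finite energy, the coefficients of $\partial v$ are holomorphic and square integrable for the Lebesgue measure. They extend, and hence so does $v$.
\end{proof}

\begin{lemma}\label{lem:Liouville}
Let $\Theta$ be a smooth closed semipositive $(1,1)$-form on $M$. Suppose there are compactly supported Lipschitz functions $\rho_k\to1$ with $\int|d\rho_k|^2|\Theta|\to0$, as is the case if $\Theta$ has finite mass. Let $\Phi$ be locally Lipschitz, plurisubharmonic and bounded above on a neighborhood of $\supp\Theta$. Then $\Theta\wedge d\Phi\wedge d^c\Phi=0$. If $\Phi$ is smooth, then also $\Theta\wedge dd^c\Phi=0$.
\end{lemma}

\begin{proof}
The function $f=e^\Phi$ is bounded, and $dd^c(f^2)\ge2\,df\wedge d^cf$. Multiply by $\rho_k^2\Theta$, integrate by parts and use the Cauchy--Schwarz inequality. This gives
\[
\int\rho_k^2\,\Theta\wedge df\wedge d^cf\lesssim\int|d\rho_k|^2|\Theta|\longrightarrow0 .
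\]
The first assertion follows. It implies $\Theta\wedge d^c\Phi=0$, which we differentiate to get the second.
\end{proof}

\subsection{From leaves of finite area to a fibration}\label{subsec:leaves}
A nonconstant pluriharmonic function $u$ on $\tX$ defines a holomorphic foliation $\ker\partial u$ with isolated singularities. Another pluriharmonic function $u'$ is constant on its leaves if and only if $\partial u\wedge\partial u'=0$. If $du\wedge du'\equiv0$, then $u'=cu+c'$ for real constants $c,c'$, because $\partial u'/\partial u$ is then meromorphic and real.

\begin{lemma}\label{lem:leaves}
Let $K$ have infinite index. Let $\Theta\not\equiv0$ be a closed semipositive form on $M=\tX/K$ whose pullback to $\tX$ is pointwise a multiple of $du\wedge d^cu$, so that the foliation descends to $M$. Let $\delta\subset M$ be a disc transverse to the foliation, with $\Theta|_\delta>0$. Suppose that every leaf meets $\delta$ in at most $m$ points, and that $\Theta$ has finite mass on the union $\Sigma$ of the leaves meeting $\delta$. Then $K$ is fibered.
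\end{lemma}

\begin{proof}
The form $\Theta$ is a transverse invariant measure. If $L_z$ is the leaf through $z$, then
\[
\int_\delta\operatorname{area}(L_z)\,\Theta\le m\int_\Sigma\Theta\wedge\omega<\infty .
\]
So almost every $L_z$ has finite area. Fix such a leaf $L$. Over a small ball in $X$ it is, up to discrete sets, a union of irreducible components of level sets of holomorphic functions on the various sheets. By Lelong's lower bound for the area, only finitely many of these components meet the ball of half the radius. Hence $\bar L$ is an analytic curve, finite over its image $Z\subset X$. The curve $Z$ has finite area for $\omega_0$, so it is algebraic by Bishop's theorem \cite{Bis64}. Let $Z^\nu$ be its normalization. A subgroup of finite index in the image of $\pi_1(Z^\nu)$ is conjugate into $K$.

We obtain uncountably many such curves $Z$. By the theory of Hilbert schemes and generic topological triviality \cite{Ver76}, the normalizations of the curves in $X$ form countably many topologically locally trivial algebraic families. So one of our curves is a member of such a family $\mathcal C\to\mathcal B$, over a smooth connected curve, with $\mathcal C\to X$ dominant. The image $G_1$ of $\pi_1(\mathcal C)$ has finite index in $G$. The image $N$ of the fundamental group of a fiber is finitely generated and normal in $G_1$. After conjugation, $N\cap K$ has finite index in $N$. So $G_1/N$ is an infinite quotient of $\pi_1(\mathcal B)$.

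Lift the family to the cover $X_1$ associated with $G_1$. Suppose that two distinct curves of the family pass through a general point of $X_1$. For a general curve $Z_1$ of the family, there is then an irreducible curve $Z'\subset\mathcal C$ dominating both $Z_1$ and $\mathcal B$. The image of $\pi_1(Z'^{\nu})$ in $G_1/N$ is trivial because it factors through $\pi_1(Z_1^\nu)$. It has finite index because $Z'$ dominates $\mathcal B$. This is absurd.

Hence the curves are the general fibers of a rational map from $X_1$ to a smooth curve. Resolve its indeterminacy by blowing up points, which does not change $G_1$. Then \eqref{eq:exact} shows that $G_1/N$ is an orbicurve group.
\end{proof}

\subsection{Construction of potentials}\label{subsec:potentials}

\begin{definition}\label{def:pole}
A \emph{pole} is a triple $(K,\chi,\ell)$, where $\chi\colon M=\tX/K\to[0,1]$ and $\ell\colon M\to[0,\infty)$ are smooth. We require that $|d\chi|$ is bounded, that $W=\supp d\chi$ is a nonempty bounded set, and that $\{\chi=0\}$ has infinite volume. In addition, one of the following holds.
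\begin{enumerate}[label=(\Roman*)]
\item $\ell=0$, and $\{\chi=1\}$ has infinite volume.
\item $\ell$ has bounded support and is bounded on $\{\chi<1\}$. On finite sheets it is, locally over $\bar X$, the sum of a smooth function on $\bar X$ and $-\sum c_i\log|z_i|$ with constants $c_i\ge0$. Finally,
\[
\int_M(dd^c\ell)^2=0,\qquad\int_M\Delta\ell=-1 .
\]
\end{enumerate}
\end{definition}

In both cases $dd^c\ell$ is bounded, $|d\ell|\lesssim1+\ell$, and $K$ has infinite index.

Choose smooth compactly supported functions $\sigma_j^-\ge0$ on $\{\chi=0\}$ with $\int\sigma_j^-=1$ and $\|\sigma_j^-\|\to0$. They exist, and can be supported in any open subset of infinite volume. For type (I) choose $\sigma_j^+$ in the same way on $\{\chi=1\}$. For type (II) put $\sigma_j^+=0$. Let $\sigma_j=\sigma_j^+-\sigma_j^-$.

The function $\sigma_j-\Delta\ell$ has integral zero and bounded support. By Lemma~\ref{lem:local}(a) and the Poincar\'e inequality, it defines a continuous linear form on the Hilbert space $\cD/\R$. Let $v_j\in\cD$ represent this form, and put $u_j=\ell+v_j$. Then $\Delta u_j=\sigma_j$. By Gaffney's theorem,
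\begin{equation}\label{eq:weak}
\ip{du_j}{d\varphi}=\int\sigma_j\varphi\qquad\text{for all $\varphi\in\cD$ with $(|\varphi|+|d\varphi|)\,|d\ell|\in L^1$.}
\end{equation}
This applies to every $\varphi\in\cD$ that vanishes on $\{\chi=1\}$. It also applies to $\tau(u_j)$ and $\chi\tau(u_j)$ when $\tau$ is a bounded Lipschitz function that vanishes near $+\infty$. Indeed, where $u_j$ is bounded above we have $|d\ell|\lesssim1+|v_j|$, and $v_j$ is square integrable on $\supp\ell$.

\begin{proposition}\label{prop:potential}
After adding constants and passing to a subsequence, $u_j$ converges to a pluriharmonic function $u$, and $du_j-du\to0$ and $u_j-u\to0$ in $L^2$ on every bounded set. The function $u$ is bounded on $W$. With $\mu=\sup_Wu$, it satisfies:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\int_{\{a<u<b\}}|du|^2\le b-a$ for all $a<b$;
\item $\ip{du}{d\chi}=1$;
\item $u\le\mu$ on $\{\chi<1\}$, and $\sup u>\mu$;
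\item $u$ is bounded below on $\{\chi>0\}$.
\end{enumerate}
\end{proposition}

We call any such limit a \emph{potential} of the pole.

\begin{proof}
Taking $\varphi=\min(\max(u_j,a),b)-b$ in \eqref{eq:weak} gives
\begin{equation}\label{eq:slab}
\int_{\{a<u_j<b\}}|du_j|^2\le b-a .
\end{equation}
Normalize $u_j$ to have median zero on a fixed ball. Let $F(r)=\int_0^r(1+|r'|)^{-2/3}dr'$. Summing \eqref{eq:slab} over unit intervals bounds $\|dF(u_j)\|$. By the Poincar\'e--Sobolev inequality, $F(u_j)$ is bounded in $L^4_{\rm loc}$, so $u_j$ is bounded in $L^{4/3}_{\rm loc}$. Since $\|\Delta u_j\|\to0$, a subsequence converges in $W^{1,2}_{\rm loc}$.

Gaffney's theorem gives $\int(dd^cu_j)^2=\int(dd^c\ell)^2=0$. By \eqref{eq:pointwise}, $\|dd^cu_j\|=\|\sigma_j\|\to0$. So the limit $u$ is pluriharmonic. Lemma~\ref{lem:local}(b), applied to $v_i-v_j$, gives the convergence on bounded sets. By the last part of that lemma, $u$ extends pluriharmonically to the boundary points over which $W$ accumulates. Hence $u$ is bounded on $W$. The supremum $\mu$ is attained by this extension.

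Property (i) follows from \eqref{eq:slab}. Property (ii) follows from \eqref{eq:weak} with $\varphi=1-\chi$. In particular $u$ is nonconstant, so $\sup u>\mu$ by the maximum principle. Taking $\varphi=(1-\chi)(u_j-\mu)_+$ gives
\begin{equation}\label{eq:upper}
\int(1-\chi)\,|d(u_j-\mu)_+|^2\le\ip{(u_j-\mu)_+\,du_j}{d\chi}\longrightarrow0 .
\end{equation}
So $du=0$ on the open set $\{\chi<1,\ u>\mu\}$. As $u$ is real analytic and nonconstant, this set is empty. This proves (iii).

Let $\tau\le0$ be bounded, Lipschitz, nondecreasing and zero near $+\infty$. By \eqref{eq:weak}, $\ip{du_j}{d(\chi\tau(u_j))}=\int\sigma_j^+\tau(u_j)\le0$. Fatou's lemma gives
\begin{equation}\label{eq:super}
\ip{du}{d(\chi\tau(u))}=\int\chi\,\tau'(u)|du|^2+\ip{\tau(u)\,du}{d\chi}\le0 .
\end{equation}
Taking $\tau$ to vanish on $[\inf_Wu,\infty)$ shows in the same way that $u\ge\inf_Wu$ on $\{\chi>0\}$.
\end{proof}

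The next result replaces the properness of $u$, which is not available.

\begin{proposition}\label{prop:finitevolume}
Let $(K,\chi,\ell)$ be a pole, and suppose that $K$ is not fibered. Then its potential $u$ is unique up to an additive constant. For every $a>\inf u$, the set $\{\chi=0\}\cap\{u>a\}$ has finite volume.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Let $u,u'$ be potentials. Choose a nonzero smooth function $\psi\ge0$ with compact support in $(\mu,\sup u)$. The form
\begin{equation}\label{eq:Theta}
\Theta=\psi(u)\,du\wedge d^cu
\end{equation}
is closed and semipositive. It has finite mass by (i), and it is supported in $\{\chi=1\}$ by (iii). By (iv), Lemma~\ref{lem:Liouville} applies to $\Phi=-u'$. Hence $\partial u\wedge\partial u'=0$. If $du\wedge du'\not\equiv0$, then $(u,u')$ is injective on some small transverse disc. Each leaf meets this disc at most once, and $K$ is fibered by Lemma~\ref{lem:leaves}. Therefore $u'=cu+c'$, and $c=1$ by (ii).

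\emph{Finite volume.} Let $t_*$ be the infimum of the numbers $a$ for which $\{\chi=0\}\cap\{u>a\}$ has finite volume. Then $t_*\le\mu$. Suppose that $t_*>\inf u$. Choose the sinks $\sigma_j^-$ inside $\{u>t_*-1/j\}$. By uniqueness we may assume that the resulting $u_j$ converge to $u$. Fix $\inf u<b<t_*<a$ and put
\[
q=\max(u,b)-a,\qquad\tau(u)=q-(u-a)_+ .
\]
Then $\tau$ is as in \eqref{eq:super}, and
\begin{multline}\label{eq:three}
\int_{\{b<u<a\}}|du|^2=\ip{du}{d(\chi\tau(u))}\\
-\ip{du}{d((1-\chi)(u-a)_+)}+\ip{du}{d((1-\chi)q)} .
\end{multline}
The first term is at most zero by \eqref{eq:super}. The function $(1-\chi)(u-a)_+$ is bounded, and $du$ is square integrable on its support, which has finite volume. So the second term vanishes by Gaffney's theorem. We shall show that the third term is at most $a-t_*$. Letting $a$ decrease to $t_*$ then gives $du=0$ on the nonempty open set $\{b<u<t_*\}$, a contradiction.

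We first note two facts. By \eqref{eq:slab}, \eqref{eq:upper} and the convergence on $W$, for each $k$ the forms $d\max(u_j,k)$ are bounded in $L^2(\{\chi<1\})$. They therefore converge weakly there to $d\max(u,k)$. Secondly,
\begin{equation}\label{eq:sub}
\ip{dq}{d\xi}\le0\qquad\text{if $\xi\in\cD$, $\xi\ge0$, and $\xi=0$ on $\{\chi=1\}$.}
\end{equation}
To see this, we may assume that $\xi$ is bounded. Let $F$ be a smooth convex approximation of $\max(\cdot,b)$, with $F'\ge0$ and $F''$ compactly supported. By \eqref{eq:weak},
\[
\ip{dF(u_j)}{d\xi}=\int\sigma_jF'(u_j)\,\xi-\int F''(u_j)\,\xi\,|du_j|^2\le0 .
\]
Now let $F$ tend to $\max(\cdot,b)$ and take the weak limit in $j$.

Put $\varphi=(1-\chi)q$, which lies in $\cD$. By \eqref{eq:weak} and the choice of the sinks,
\[
\ip{du_j}{d\varphi}=-\int\sigma_j^-q\le a-t_*+o(1).
\]
Fix $k<\min(b,\inf_Wu)$ and write $u_j=\max(u_j,k)-\xi_j$. By the first fact, $\ip{d\max(u_j,k)}{d\varphi}$ tends to $\ip{du}{d\varphi}$. The functions $\xi_j\ge0$ and their differentials tend to zero in $L^2(W)$. Hence \eqref{eq:sub} gives
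\[
\ip{d\xi_j}{d\varphi}=\ip{d((1-\chi)\xi_j)}{dq}+o(1)\le o(1).
\]
It follows that $\ip{du}{d\varphi}\le a-t_*$, as required.
\end{proof}

\subsection{Three disjoint poles}\label{subsec:three}

\begin{proposition}\label{prop:three}
Let $(K_i,\chi_i,\ell_i)$, $i=1,2,3$, be poles such that the sets $\{\chi_i>0\}\subset\tX$ are pairwise disjoint. Then some $K_i$ is fibered.
\end{proposition}

\begin{proof}
Suppose not. Let $u_i$ be the potentials, viewed on $\tX$, and $\mu_i$ the constants of Proposition~\ref{prop:potential}. On the $K_1$-invariant open set $\{\chi_1>0\}$, define
\[
\Phi=\sup_{g\in K_1}u_2\circ g .
\]
Since $\chi_2=0$ on this set, we have $\Phi\le\mu_2$.

We claim that $\Phi$ is locally the maximum of finitely many of the functions $u_2\circ g$. Take a ball $B$ such that the doubled ball $2B$ lies in $\{\chi_1>0\}$ and injects into $X$. Fix $a$ with $\inf u_2<a<\inf_Bu_2$. Suppose that $u_2\circ g\ge\inf_Bu_2$ at some point of $B$. Apply Harnack's inequality and the gradient estimate to $\mu_2-u_2\circ g\ge0$. They show that $u_2\circ g>a$ on a ball in $2B$ whose radius does not depend on $g$. For distinct cosets $K_2g$, the translates of these balls by $g$ have disjoint images in $\tX/K_2$, and the images lie in $\{\chi_2=0\}\cap\{u_2>a\}$. By Proposition~\ref{prop:finitevolume} only finitely many cosets occur. This proves the claim.

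So $\Phi$ is locally Lipschitz, plurisubharmonic, $K_1$-invariant and bounded above. Apply Lemma~\ref{lem:Liouville} on $\tX/K_1$ to the form \eqref{eq:Theta} built from $u_1$. It shows that $\Phi$ is constant on the leaves of $u_1$ in $\{\psi(u_1)>0\}$. On some ball in this set, $\Phi=u_2\circ g$ for a single $g\in K_1$. If $du_1\wedge d(u_2\circ g)\not\equiv0$, then $(u_1,\Phi)$ is injective on a small transverse disc, and $K_1$ is fibered by Lemma~\ref{lem:leaves}.

Hence $u_2\circ g=cu_1+c'$. As $u_1$ is $K_1$-invariant, $u_2=cu_1+c'$. The sets $\{u_1>\mu_1\}$ and $\{u_2>\mu_2\}$ are nonempty and disjoint, so $c<0$. The same holds for every pair of indices. But three nonzero forms $du_1,du_2,du_3$ cannot be negative multiples of one another.
\end{proof}

\section{From the case of finite flux to the general case}\label{sec:general}

We fix a labelling $\lambda$ of $(G,H)$ with at least three labels, and we put $M=\tX/H$. Sheets are taken in $\tX$. Integrals of $H$-invariant quantities over a sheet are taken over its image in $M$.

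\subsection{A model function at the boundary}\label{subsec:model}
Let $U$ be a polydisc. After choosing a path from the base point to $U$, the meridians of $D$ define a homomorphism $\Z^r\to G$. The sheets $S$ over $U$ correspond to the cosets $g\Z^r$. Consider the function $m\mapsto\lambda(gm)$ on $\Z^r$ and the subgroup $L_S=\{m:gmg^{-1}\in H\}$. The sheet is finite when $L_S$ has finite index. Call $S$ \emph{marked} unless the function is constant with value in $\cL$.

Only finitely many $H$-orbits of sheets over $U$ are marked. On a marked sheet, the points whose label is $\varnothing$ or differs from that of a neighbor form finitely many cosets of $L_S$. If $\Z^r/L_S$ has rank two, the label is therefore constant outside a finite set. If it has rank one, let
\[
n=(n_1,\dots,n_r)\colon\Z^r\to\Z
\]
be an epimorphism that vanishes on $L_S$. The label takes a constant value $a_+$ where $n\gg0$, and a constant value $a_-$ where $n\ll0$. We call $S$ a \emph{crossing sheet} if $a_+\ne a_-$, and we then say that these two labels are \emph{crossed}. A sheet that is neither crossing nor both finite and marked has a single label at infinity.

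Blowing up a node of $D$ does not change $X$. It replaces the pair $(n_1,n_2)$ by $(n_1,n_1+n_2)$ and $(n_1+n_2,n_2)$ at the two new nodes. There are finitely many $H$-orbits of crossing sheets over the nodes. By the Euclidean algorithm we may assume that $n_1n_2\ge0$ for all of them. We make these blow-ups before choosing $\omega$, and we normalize the sign so that $n_i\ge0$.

On a crossing sheet choose, $H$-equivariantly, a branch of
\[
w_S=\frac1{2\pi i}\sum n_i\log z_i .
\]
It is invariant under the stabilizer of $S$ in $H$. Its imaginary part is bounded below by a positive constant, and $|dw_S|\lesssim\Imm w_S$. The labels $a_\pm$ occur where $\Ree w_S\to\pm\infty$. Integrating over the fibers of $w_S$ shows that it maps the volume of $S$ to a measure $\lesssim y^{-2}dx\,dy$. Consequently
\begin{equation}\label{eq:integrals}
\int_S|w_S|^{-2}<\infty,\qquad\int_{S\cap\{\Imm w_S<e^R\}}|d\arg w_S|^2\lesssim R\quad(R\ge1).
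\end{equation}

Let $(\be_a)$ be the standard basis of $\ell^2(\cL)$. Define a pluriharmonic map $\bm_S\colon S\to\ell^2(\cL)$ as follows. On a crossing sheet,
\[
\bm_S=\Bigl(1-\frac{\arg w_S}\pi\Bigr)\be_{a_+}+\frac{\arg w_S}\pi\,\be_{a_-}.
\]
On a finite marked sheet, $\bm_S=0$. On any other sheet, $\bm_S=\be_a$, where $a$ is its label at infinity.

Choose tubular neighborhoods $\cN_i$ of the $D_i$ that meet only in bidiscs around the nodes. Cover $\bar X$ by finitely many polydiscs $U_\alpha$, each contained in $\cN_i$ whenever it meets $D_i$. Let $(\eta_\alpha)$ be a subordinate partition of unity. For $x\in\tX$ let $S_\alpha(x)$ be the sheet over $U_\alpha$ through $x$, and put
\[
\bchi(x)=\sum_\alpha\eta_\alpha\,\bm_{S_\alpha(x)}(x).
\]
This map is smooth and $H$-equivariant. Its components satisfy $\chi_a\ge0$ and $\sum_a\chi_a\le1$.

\begin{lemma}\label{lem:model}
There is a bounded function $\varepsilon\in L^2(M)$, supported in the union of a bounded set and the crossing sheets over the $U_\alpha$, with the following property. For every sheet $S$ over $U_\alpha$,
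\[
|\bchi-\bm_S|+|d\bchi-d\bm_S|+|dd^c\bchi|\le\varepsilon\qquad\text{on }S\cap\supp\eta_\alpha .
\]
If the label $a$ is not crossed, then $(H_a,\chi_a,0)$ is a pole of type \textup{(I)}.
\end{lemma}

\begin{proof}
Around each $x\in\bar X$ choose a small polydisc $O$, relatively compact in those $U_\alpha$ with $x\in\supp\eta_\alpha$ and disjoint from the other supports. Finitely many such $O$, slightly shrunk, cover $\bar X$. We compare $\bm_V$ and $\bm_S$ for a sheet $V$ over $O$ contained in a sheet $S$ over $U_\alpha$.

The group of $O$ is a coordinate subgroup of $\Z^r$. The coset of $V$ is a right translate, by a fixed element of $G$, of a coset of this subgroup inside the coset of $S$. This translation changes labels only on an $H$-finite set. So if $V$ is infinite, its labels at infinity are those of $S$. If $V$ is finite, then apart from finitely many $H$-orbits of \emph{exceptional} sheets, $V$ is unmarked and carries the label that $S$ has at infinity in the direction of $V$. For $V$ not exceptional there are three cases.
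\begin{itemize}
\item If $S$ is not crossing, then $\bm_S=\bm_V$.
\item If $S$ is crossing and $V$ is infinite, then $V$ is crossing. Here $w_S=cw_V+f$, with $c>0$ and $f$ holomorphic and uniformly bounded.
\item If $S$ is crossing and $V$ is finite, then $\Imm w_S$ and $|dw_S|$ are uniformly bounded on $V$. Here $\bm_V=\be_{a_\pm}$ according to the sign of $\Ree w_S$.
\end{itemize}
In the last two cases $\bm_S-\bm_V$ and its differential are $O(|w_S|^{-1})$. On exceptional sheets they are bounded. On $V$ we have
\[
\bchi=\bm_V+\sum_\alpha\eta_\alpha(\bm_{S_\alpha}-\bm_V),
\]
and all the models are pluriharmonic. So the estimate follows from \eqref{eq:integrals}.

Suppose that $a$ is not crossed. Then $\chi_a$ is identically $0$ or $1$ on $V$, unless $V$ is exceptional and $a$ is one of the finitely many labels that occur in the models on $V$. Such sheets $V$ form finitely many $H_a$-orbits, and they are finite in $\tX/H_a$. So $d\chi_a$ has bounded support. Apart from an $H$-finite set, $\chi_a$ equals $1$ near the points with label $a$ and $0$ near the points with other labels. Both sets therefore have infinite volume.
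\end{proof}

\subsection{Flat pieces and spiral pieces}\label{subsec:pieces}
A \emph{tube} is a component $Q$ of the preimage of $\cN_i\setminus D$ in $\tX$. The meridian $\gamma_i$ is central in $\pi_1(\cN_i\setminus D)$, so it acts on $Q$ by a deck transformation. Call $Q$ \emph{crossing} if a $\gamma_i$-orbit in it is $H$-infinite and has different labels at its two ends. By centrality, neither this property nor the ordered pair of labels depends on the orbit. A sheet in $Q$ over a polydisc meeting $D_i$ is crossing with $n_i>0$ exactly when $Q$ is crossing. Modulo $H$, the crossing tubes contain only finitely many $\gamma_i$-orbits over a given point.

A \emph{piece} is a connected component $\cP$ of the union of the crossing tubes. Let $H_\cP$ be its stabilizer in $H$. Two tubes $Q,Q'$ of a piece meet along sheets over nodes. Each such sheet has two positive integers, which we write $n_Q$ and $n_{Q'}$. All tubes of $\cP$ have the same ordered pair of labels $(a_+,a_-)$, and $H_\cP$ fixes both. Modulo $H$, there are finitely many pieces, tubes and node sheets in pieces.

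\begin{definition}
The piece $\cP$ is \emph{flat} if there are positive integers $k_Q$, for $Q\subset\cP$, that are invariant under $H_\cP$ and satisfy $k_Qn_Q=k_{Q'}n_{Q'}$ on every sheet in which two tubes meet. Otherwise $\cP$ is \emph{spiral}.
\end{definition}

So $\cP$ is spiral when the product of the ratios $n_Q/n_{Q'}$ differs from $1$ around some cycle in the finite graph of its tubes modulo $H_\cP$.

\begin{lemma}\label{lem:flat}
Let $\cP$ be flat. There is an element $p\in G$ that preserves $\cP$, normalizes $H_\cP$, and acts on one tube of $\cP$ as a positive power of its meridian. The group $P=\langle H_\cP,p\rangle$ satisfies $P/H_\cP\cong\Z$. If $P$ has infinite index in $G$, there is a pole $(P,\chi,\ell)$ of type \textup{(II)} with $\{\chi>0\}\subset\cP$.
\end{lemma}

\begin{proof}
On a sheet $S$ where $Q$ meets $Q'$, the element $(k_Q,-k_{Q'})$ is torsion in $\Z^2/L_S$. After multiplying all the $k_Q$ by one integer, it lies in $L_S$. The maps $\gamma_i^{k_Q}$ on the tubes then glue to an automorphism of $\cP/H_\cP$ over $X$. It preserves the kernel of $\pi_1(\cP/H_\cP)\to G$, so it lifts to $\cP$. Choose the lift that equals $\gamma_i^{k_Q}$ on one tube. As $\cP$ is connected, this lift is the restriction of a deck transformation $p$ of $\tX$. It normalizes $H_\cP$. No nonzero power of $p$ lies in $H$, since the orbits of $\gamma_i$ are $H$-infinite.

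The open set $\cT=\cP/P\subset\tX/P$ is a finite union of finite coverings of the sets $\cN_i\setminus D$. Let $\kappa_i$ be a cutoff function with compact support in $\cN_i$ and equal to $1$ near $D_i$. Let $\kappa_Q$ be its pullback to $Q$, extended by zero. Put
\[
\chi=1-\prod_{Q\subset\cP}(1-\kappa_Q),\qquad\ell=-\sum_{Q\subset\cP}\frac{\kappa_Q}{k_Q}\log|s_i| .
\]
All the conditions of Definition~\ref{def:pole} are clear, except for the two integrals.

Extend $\cT$ over $D$ to a normal surface $\cT^+$. It has only quotient singularities. Each tube $Q$ contributes a compact curve $E_Q$ over $D_i$, along which the ramification index is $k_Q$. Let $E$ be the reduced union of these curves. By the Poincar\'e--Lelong formula, the smooth form $dd^c\ell$ represents $2\pi E$ in the compactly supported cohomology of $\cT^+$.

Consider the homomorphism $\pi_1(\cT)\to P/H_\cP=\Z$. It takes the value $1$ on the meridian of every $E_Q$. Any other boundary curve of $\cT^+$ comes from a node sheet where one of the $n_j$ is zero. A power of its meridian lies in $H_\cP$, so the homomorphism vanishes on it. We thus have a class in $H^1(\cT^+\setminus E;\Q)$ with residue $1$ along each component of $E$. Hence the class of $E$ in $H^2(\cT^+;\Q)$ is zero, and $\int(dd^c\ell)^2=4\pi^2E^2=0$. Finally,
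\[
-\int\Delta\ell=\int dd^c\ell\wedge\omega=2\pi\int_E\omega_0>0,
\]
and we rescale $\ell$.
\end{proof}

\begin{lemma}\label{lem:spiral}
Let $S$ be a crossing sheet in a spiral piece. Then $\|v\|_{L^2(S)}\lesssim\|dv\|$ for all compactly supported Lipschitz functions $v$ on $M$.
\end{lemma}

\begin{proof}
Let $Q$ be a tube of the piece. Fix a $\gamma_i$-orbit in its image in $M$. Take the means of $v$ over small balls around the points of this orbit, and let $b_Q$ be the $\ell^2$ norm of this sequence. Transport along a fixed path in $\cN_i\setminus D$ commutes with $\gamma_i$, so it carries orbits bijectively onto orbits. By the Poincar\'e inequality it changes the norm by $O(\|dv\|)$. Each of the finitely many orbits over a given point therefore has norm $b_Q+O(\|dv\|)$.

Let $Q$ meet $Q'$ along a sheet $S_0$, and let $\nu$ be the order of the torsion subgroup of $\Z^2/L_{S_0}$. In $M$, a fiber of $S_0$ is a copy of $\Z^2/L_{S_0}$. It is the union of $\nu n_Q$ orbits of the first meridian, and also of $\nu n_{Q'}$ orbits of the second. Computing its norm in both ways gives
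\[
\sqrt{n_Q}\;b_Q=\sqrt{n_{Q'}}\;b_{Q'}+O(\|dv\|).
\]
Go around a cycle on which the product of the ratios is not $1$. We get $b_Q=O(\|dv\|)$ for one tube, and hence for all tubes of the piece. The Poincar\'e inequality then bounds $v$ on the part of $S$ over a compact subset of $X$, and \eqref{eq:Hardy} finishes the proof.
\end{proof}

\subsection{Construction of a bounded pluriharmonic map}\label{subsec:bounded}

\begin{proposition}\label{prop:noflat}
If no piece is flat, then $H$ or one of the groups $H_a$ is fibered.
\end{proposition}

\begin{proof}
Suppose first that no label is crossed. Let $\theta\colon[0,1]\to[0,1]$ be smooth, zero on $[0,2/3]$, and such that $\theta(1)=1$. Since $\sum\chi_a\le1$, the poles $(H_a,\theta\circ\chi_a,0)$ are pairwise disjoint. Proposition~\ref{prop:three} applies. From now on we assume that there are pieces.

\emph{Step 1: the map $\bh$.} Let $\cD_0$ be the completion, for the norm $\|dv\|$, of the smooth equivariant maps $\tX\to\ell^2(\cL)$ with compact support in $M$. Apply Lemma~\ref{lem:spiral} to $|v|$, and use the Poincar\'e inequality and Lemma~\ref{lem:local}(a). They show that $\|dv\|$ controls the $L^2$ norm of $v$ on the crossing sheets over the $U_\alpha$ and on every bounded set. By Lemma~\ref{lem:model}, $\Delta\bchi$ is a continuous linear form on $\cD_0$. So there is $v\in\cD_0$ such that $\bh=\bchi+v$ is harmonic.

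The map $v$ is the limit in $\cD_0$ of the solutions of the corresponding Dirichlet problems on an exhaustion of $M$. By the maximum principle, the components of $\bh$ satisfy
\[
h_a\ge0,\qquad\sum_ah_a\le1 .
\]

The function $t=\log(-\log\prod|s_i|^2)$ has bounded differential, and $\Imm w_S\lesssim e^t$ on crossing sheets. By \eqref{eq:integrals} and Lemma~\ref{lem:model},
\[
\int_{\{t<R\}}|d\bh|^2\lesssim R\qquad(R\ge1).
\]
Multiply a cutoff function of $t/R$ by a sufficiently wide compactly supported cutoff function. We obtain $\rho_k\to1$ with $\int|d\rho_k|^2|d\bh|^2\to0$. By \eqref{eq:Bochner}, $\bh$ is pluriharmonic.

On a crossing sheet $S$ over $U_\alpha$, both $\bh-\bm_S$ and its differential are square integrable on $S\cap\supp\eta_\alpha$. Every crossed label $b$ occurs on such a sheet, with $\eta_\alpha>0$ near a smooth point of $D$. Comparing with $\arg w_S$ there, we find that
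\begin{equation}\label{eq:crossed}
\sup h_b=1,\qquad\inf h_b=0,\qquad\int_S|dh_b|^2=\infty .
\end{equation}
The function $|\bh|^2$ is smooth, bounded, plurisubharmonic and $H$-invariant. We have $dd^c|\bh|^2=2\sum_adh_a\wedge d^ch_a$.

\emph{Step 2: some label $a$ is not crossed.} Let $u$ be a potential of the pole $(H_a,\chi_a,0)$, and let $\Theta$ be as in \eqref{eq:Theta}. Lemma~\ref{lem:Liouville} on $\tX/H_a$ gives $\Theta\wedge dd^c|\bh|^2=0$. So $\bh$ is constant on the leaves of $u$ in $\tX$.

Let $b$ be a crossed label. If $du\wedge dh_b\equiv0$, then $u$ is an affine function of $h_b$ and is bounded. It then has finite energy on $\tX/H_a$ by Proposition~\ref{prop:potential}(i), which contradicts \eqref{eq:crossed}. So there is a transverse disc $\delta$ on which $\Theta>0$, the map $(u,h_b)$ is injective, and $h_b\ge\epsilon>0$. Suppose two points of $\delta$ lie on the same leaf in $\tX/H_a$. They have the same value of $u$, and their values of $\bh$ differ by a permutation of the coordinates. At most $1/\epsilon$ coordinates are $\ge\epsilon$. So each leaf meets $\delta$ at most $1/\epsilon$ times, and $H_a$ is fibered by Lemma~\ref{lem:leaves}.

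\emph{Step 3: every label is crossed.} Apply Lemma~\ref{lem:Liouville} on $M$ with $\Theta=dd^c|\bh|^2$, $\Phi=|\bh|^2$ and the cutoffs of Step 1. We get $\Theta^2=0$. So $\partial h_a\wedge\partial h_b=0$ for all $a,b$, and all the $h_a$ define the same foliation.

Take three labels, and call them $1,2,3$. If $a\ne b$ and $h_b=ch_a+c'$, then $c<0$, because both functions have supremum $1$ and $h_a+h_b\le1$. This cannot hold for all three pairs. So we may assume that $dh_1\wedge dh_2\not\equiv0$. Choose a transverse disc $\delta$ on which $\Theta>0$, the map $(h_1,h_2)$ is injective, and $h_1,h_2,h_3\ge\epsilon>0$. As in Step 2, each leaf in $M$ meets $\delta$ at most $\epsilon^{-2}$ times.

Along a leaf that meets $\delta$, three coordinates of $\bh$ are at least $\epsilon$. On a crossing sheet $S$ the map $\bm_S$ has only two nonzero coordinates, so $|\bh-\bm_S|\ge\epsilon$ along the leaf. Hence the union $\Sigma$ of these leaves meets each set $S\cap\supp\eta_\alpha$, with $S$ crossing, in a set of finite volume. By Lemma~\ref{lem:model}, $|d\bh|$ is at most the sum of a function in $L^2(M)$ and a bounded function supported on these sets. Thus $\Theta$ has finite mass on $\Sigma$, and $H$ is fibered by Lemma~\ref{lem:leaves}.
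\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{subsec:proof}
A flat piece may have too few translates under $H$ for Proposition~\ref{prop:three} to apply. In that case we pass to a larger group.

\begin{lemma}\label{lem:enlarge}
Let $\cP$ be a flat piece with $H_\cP=H$, and suppose that the group $P$ of Lemma~\ref{lem:flat} has infinite index in $G$. Then $(G,P)$ has a labelling, with at least one label, in which the stabilizer of every label is contained in $H$. In particular every label has an infinite $P$-orbit.
\end{lemma}

\begin{proof}
Fix a Cayley graph of $G$. Let $F$ be an $H$-finite set that contains $\lambda^{-1}(\varnothing)$ and the endpoints of all edges along which $\lambda$ changes. Take as new labels the $P$-infinite components of the complement of $PF$. There is at least one, because $P$ has infinite index. The old labelling $\lambda$ is constant on each of them.

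Suppose that such a component $\Omega$ is preserved by an element $p'\in P\setminus H$. Write $p'\in Hp^m$ with $m\ne0$, and $p=g\gamma_i^kg^{-1}$, where $g\langle\gamma_i\rangle$ is an orbit in a tube of $\cP$. For $x\in\Omega$ and $j\in\Z$,
\[
p'^jx=h_j\,g\gamma_i^{kmj}\,(g^{-1}x)\qquad\text{with }h_j\in H .
\]
The elements $g\gamma_i^{kmj}$ lie in distinct cosets of $H$. So for large $|j|$, right multiplication by $g^{-1}x$ does not change their labels. These labels are $a_+$ and $a_-$, according to the sign of $mj$, and $h_j$ fixes both. Thus $\lambda$ takes two values on $\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It is enough to find a subgroup $K$ as in Lemma~\ref{lem:reduction}. Fix a labelling of $(G,H)$ with at least three labels.

If there is no flat piece, then $H$ or some $H_a$ is fibered by Proposition~\ref{prop:noflat}, and we take $K=K_0$ to be this group.

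Let $\cP$ be a flat piece and let $P$ be as in Lemma~\ref{lem:flat}. If $P$ has finite index, take $K=P$ and $K_0=H_\cP$. Suppose that $P$ has infinite index and that $\cP$ has at least three translates under $H$. Distinct pieces are disjoint, so the translates of the pole $(P,\chi,\ell)$ give three disjoint poles. By Proposition~\ref{prop:three} a conjugate of $P$ is fibered, and hence so is $P$. Again take $K=P$ and $K_0=H_\cP$.

In the remaining case $H_\cP$ has index at most two in $H$. Regard $\lambda$ as a labelling of $(G,H_\cP)$ and apply Lemma~\ref{lem:enlarge}. We obtain a labelling of $(G,P)$ with infinitely many labels, whose stabilizers lie in $H_\cP$. The stabilizer in $P$ of a piece of this labelling fixes two labels. So it lies in $H_\cP$, and the piece has infinitely many translates under $P$.

Repeat the two preceding paragraphs for this new labelling, after the blow-ups of \S\ref{subsec:model}. The remaining case cannot occur a second time. We obtain a subgroup $K$ that is fibered or of finite index, and that is of one of three kinds:
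\begin{itemize}
\item $K=P$, and we take $K_0=H_\cP$;
\item $K$ is the stabilizer of a new label, and we take $K_0=K$;
\item $K$ is given by Lemma~\ref{lem:flat} for a new flat piece, and we take $K_0$ to be the stabilizer of that piece in $P$.
\end{itemize}
In each case $K_0\subset H$, and $K/K_0$ is trivial or infinite cyclic. Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\section{Applications to quasi-projective groups}\label{sec:apps}

\subsection{Subgroups with more than one end}\label{subsec:two}
We use the following topological fact \cite[Lemma 0.5]{NR08}, stated there for manifolds:
\begin{equation}\label{eq:NRlemma}
\begin{minipage}{0.8\textwidth}
if $G$ is finitely presented, $\te(G,H)\ge2$, and $H$ is not finitely generated, then $\te(G,H)=\infty$.
\end{minipage}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The number $\te(G,H)$ is at least the number of ends of the Schreier graph. By \eqref{eq:NRlemma} it is infinite, and Theorem~\ref{thm:A} applies.
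\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
Suppose that $\te(G,H)\ge3$, and let $N=\ker f_*$ be given by Theorem~\ref{thm:A}. We may replace $H$ by the commensurable group $N(H\cap\pi_1(X_1))$. After passing to subgroups of finite index, \eqref{eq:quot} gives $\te(G,H)=\te(\Gamma,H')$. Here $\Gamma$ is a nonabelian free group or the group of a closed surface of genus at least two, and $H'$ has infinite index.

If $H'$ is not finitely generated, the number is infinite by \eqref{eq:NRlemma}. Otherwise $H'$ acts cocompactly on a convex subset of a tree or of the hyperbolic plane. In a tree, the complements of the neighborhoods of this subset have arbitrarily many $H'$-infinite components. In the plane, they have one if $H'$ is trivial, two if $H'$ is infinite cyclic, and infinitely many otherwise.
\end{proof}

\subsection{Thompson's groups}\label{subsec:Thompson}
The groups $T$ and $V$ are infinite, finitely presented and simple. Each of them has a subgroup with infinitely many filtered ends; see \cite[Lemma 0.6]{NR08} and \cite{Far07}. Their abelianizations are trivial, so the obstructions coming from characters, which exclude Thompson's group $F$ in \cite{Liu26}, say nothing about them.

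\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
Let $\Lambda$ be $T$ or $V$, and let $q\colon G\to\Lambda$ be an epimorphism. Let $H$ be the preimage of a subgroup with infinitely many filtered ends. By \eqref{eq:quot}, Theorem~\ref{thm:A} applies to $H$. Put $G_1=\pi_1(X_1)$ and $N=\ker f_*$.

Since $\Lambda$ has no proper subgroup of finite index, $q(G_1)=\Lambda$. So $q(N)$ is normal in $\Lambda$. It has infinite index, because $H$ contains a subgroup of finite index of $N$. Hence $q(N)$ is trivial, and $q|_{G_1}$ factors through $\Gamma=\pi_1^{\orb}(C)$.

If $\ker q$ were finitely generated, the kernel of $\Gamma\to\Lambda$ would be a finitely generated normal subgroup of infinite index in a hyperbolic orbicurve group. Such a subgroup is trivial. Then $\Lambda\cong\Gamma$ would be residually finite, which is false.
\end{proof}

\end{document}
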